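\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb,enumerate,url}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\sep}{\operatorname{sep}}

\title{Drawing Arrangement Graphs In Linear Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the graph of every simple line or pseudoline arrangement with $n$ crossings has a planar straight-line drawing in an $O(\sqrt n)\times O(\sqrt n)$ grid, and that the drawing can be found in linear expected time. For every such graph, both dimensions are optimal up to a constant factor. This improves Eppstein's $O(n^{7/6})$ bound on area, and his $O(n\log n)$ bound on universal point sets, to $O(n)$.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

The \emph{Planarity} puzzle of Tantalo and Radcliffe asks its player to untangle a straight-line drawing of a planar graph. Its graphs come from arrangements of $\ell$ lines in general position: the vertices are the $n=\binom{\ell}{2}$ crossings, and the edges are the bounded segments into which the crossings cut the lines. Planar graphs in general can be drawn in grids of quadratic area~\cite{FPP,Sch}, and some of them need that much~\cite{DLT}. Eppstein~\cite{Epp} noticed that solutions of the puzzle seem to need far less.

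To explain this, he gave a linear-time algorithm that places each level of a line or pseudoline arrangement on its own row of a grid. The drawing has $\ell-1$ rows, and is as wide as the largest level. The $O(\ell^{4/3})$ bound on the size of a level~\cite{Dey,TT} then gives area $O(n^{7/6})$, which to our knowledge is still the best published bound. Determining the largest possible size of a level is a form of the $k$-set problem, and a recent preprint~\cite{OAI} lowers the exponent $4/3$ by an unspecified constant for halving lines of point sets. However, no progress on that problem can make the area of this layout linear, because a level can have $\ell\,2^{\Omega(\sqrt{\log\ell})}$ vertices~\cite{Toth}. Eppstein suggested looking for a different layout whose size does not depend on the levels.

In this paper we find such a layout. We prove that every simple pseudoline arrangement graph can be drawn in a grid of size $O(\sqrt n)\times O(\sqrt n)$ (Theorem~\ref{thm:grid}), and that none of these graphs can be drawn with asymptotically fewer rows or columns (Theorem~\ref{thm:lower}). The grid is therefore a universal point set of linear size. We also show how to construct the drawing in $O(n)$ expected time (Theorem~\ref{thm:time}).

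Our method is to bend the levels. We add a slowly varying random function to the level number, so that only $O(\ell)$ vertices have their new heights in any unit interval, and we then round these heights to obtain a drawing. Random Lipschitz functions were used in a similar way by Feige~\cite{Fei} and Rao~\cite{Rao} to find vertex orderings of small bandwidth. Their bounds lose polylogarithmic factors, and their orderings do not come with planar drawings. To lose only a constant factor, we adapt the scale of each random perturbation to the number of pseudolines that pass nearby.

\section{Preliminaries}

A \emph{simple pseudoline arrangement} is a finite family of curves, each the image of a line under a homeomorphism of the plane, such that every two meet at a single point, where they cross, and no three meet. Its \emph{arrangement graph} joins the crossings that are consecutive along a curve. In a \emph{wiring diagram}, the pseudolines (now called \emph{wires}) run from left to right along horizontal tracks numbered $1,\dots,\ell$ from the bottom. Each crossing exchanges the wires on two adjacent tracks, and different crossings have different $x$-coordinates. Given an arrangement graph with $n$ vertices, one can find a wiring diagram with that graph in $O(n)$ time~\cite{Epp}, using ideas of Bose et al.~\cite{BEW} and topological sweeping. We fix such a diagram.

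We work mostly with its \emph{faces}, including the unbounded ones. The \emph{level} $\lambda(v)$ of a face $v$ is the number of wires below it. Let $\sep(u,v)$ be the set of wires separating faces $u$ and $v$, and let $d(u,v)=|\sep(u,v)|$. This is also the distance from $u$ to $v$ in the dual graph~\cite[Section~4.2]{OM}. Diameters, Lipschitz constants, and closed balls $B(p,r)$ all refer to this metric. The faces of one level are ordered from left to right, with consecutive ones at distance two.

A wire \emph{touches} a set of faces if it forms a side of one of them. Let $w(p,r)$ be the number of wires that touch $B(p,r)$. These wires include $\sep(p,v)$ for every $v\in B(p,r)$, as one sees by following a shortest path from $p$ to $v$. Deleting all other wires therefore keeps the faces of the ball distinct, and preserves their distances and level differences.

Relative to a fixed face $p$, call the wires above $p$ \emph{red} and the others \emph{blue}. Let $\alpha(v)$ count the red wires below $v$, and $\beta(v)$ the blue wires above $v$. Then $d(p,v)=\alpha(v)+\beta(v)$ and $\lambda(v)-\lambda(p)=\alpha(v)-\beta(v)$.

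\begin{lemma}\label{lem:order}
Suppose faces $p,v,u$ contain points with $x$-coordinates $x_p\le x_v\le x_u$. Then $\alpha(u)\ge\alpha(v)$ or $\beta(u)\ge\beta(v)$. If the three faces have the same level, then $d(p,v)\le d(p,u)$ and $d(v,u)\le d(p,u)$.
\end{lemma}

\begin{proof}
Every wire counted by $\alpha(v)$ crosses every wire counted by $\beta(v)$ between $x_p$ and $x_v$, and stays below it afterwards. So $u$ is above all of the former or below all of the latter. On the level of $p$ we have $\alpha=\beta$, which gives $d(p,v)\le d(p,u)$. The last inequality follows by reflection.
\end{proof}

The next lemma is a version of the standard bound on the total size of the lowest $r$ levels~\cite{AG}.

\begin{lemma}\label{lem:volume}
For $r\ge1$, $|B(p,r)|\le 6r\,w(p,r)$.
\end{lemma}

\begin{proof}
Keep only the $m=w(p,r)$ wires that touch the ball. Draw a vertical line through $p$ that avoids all crossings; it meets $m+1$ faces. A face $v$ of the ball that lies to the right of this line begins at a crossing where a wire $L'$ rises above a wire $L$. Consider only crossings to the right of the line. If $L$ is red, then all the red wires that $L'$ has so far risen above belong to $\sep(p,v)$, so this is one of the first $r$ crossings at which $L'$ rises above a red wire. If $L$ is blue, then all the wires that $L$ has so far dropped below are blue and belong to $\sep(p,v)$, so this is one of the first $r$ crossings at which $L$ drops. Thus the ball has at most $2rm$ faces on the right, and symmetrically on the left. The total is at most $4rm+m+1\le6rm$.
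\end{proof}

Summing $1/d(p,v)$ over a ball by Lemma~\ref{lem:volume} would cost a logarithmic factor. This factor disappears if we sum only over faces that lie roughly to the left or right of $p$.

\begin{lemma}\label{lem:cone}
Let $r\ge1$, and let $H$ be the set of faces $v\ne p$ in $B(p,r)$ with $|\lambda(v)-\lambda(p)|\le d(p,v)/2$. Then $\sum_{v\in H}1/d(p,v)=O(w(p,r))$.
\end{lemma}

\begin{proof}
Again keep only the $m=w(p,r)$ wires touching the ball. Choose in each face $v$ a point whose $x$-coordinate $x_v$ is not that of a crossing. By symmetry we need only consider faces with $x_v\ge x_p$. Let $H_j$ consist of those in $H$ with $2^j\le d(p,v)<2^{j+1}$, and let $\Lambda_j=\bigcup_{v\in H_j}\sep(p,v)$. Lemma~\ref{lem:volume}, applied to the arrangement of $\Lambda_j$, gives $|H_j|\le12\cdot2^j|\Lambda_j|$. It therefore suffices to show that $\sum_j|\Lambda_j|=O(m)$.

Every $v\in H_j$ has $\alpha(v),\beta(v)\ge2^{j-2}$. If $u\in H_i$ with $i\le j-3$, then $d(p,u)<2^{j-2}$, so Lemma~\ref{lem:order} implies that $x_u<x^*$, where $x^*=\min\{x_v:v\in H_j\}$. Suppose that a red wire $L$ belongs to both $\sep(p,u)$ and $\sep(p,v)$. Fewer than $2^{j+1}$ red wires are below $L$ at $x_v$, because they all belong to $\sep(p,v)$, and the same bound holds at $x_u$. A wire below $L$ at $x^*$ must be below it at $x_u$ or at $x_v$, since it cannot cross $L$ twice. Hence $L$ is one of the lowest $2^{j+2}$ red wires at $x^*$.

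The blue wires behave symmetrically, so at most $2^{j+3}$ wires of $\Lambda_j$ belong to any $\Lambda_i$ with $i\le j-3$. Apart from these occurrences, each wire is counted in at most three of the sets. Since $2^j\le m$ whenever $H_j$ is nonempty, $\sum_j|\Lambda_j|\le3m+16m$.
\end{proof}

Two faces of a line arrangement have at most four bounding lines in common, a fact that underlies Canham's bound on the complexity of many faces~\cite{Can}. We need an analogue for balls.

\begin{lemma}\label{lem:two}
If $r\ge1$ and $d(p,q)>20r$, then at most $32r$ wires touch both $B(p,r)$ and $B(q,r)$.
\end{lemma}

\begin{proof}
For each such wire $L$, choose a face $p_L$ within distance $r+1\le2r$ of $p$ and on the other side of $L$. Choose $q_L$ in the same way for $q$. The list $\sep(p,p_L)\cup\sep(q,q_L)$ contains $L$ and has at most $4r$ members. Join two of these wires if either is on the list of the other. The resulting graph has average degree at most $8r-2$. If it has more than $32r$ vertices, then by Tur\'an's theorem five of them are independent. Choose a wire $M\in\sep(p,q)$ that is on none of their five lists.

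Label each of the five wires by two bits, recording whether $p$ and whether $q$ lie on the same side of it as the left end of $M$. Two wires $L,L'$ get the same label. They cross only once, so on one side of $M$, say the side containing $p$, they are disjoint. They cut this side into three regions in a row. Both $p_L$ and $p_{L'}$ are on this side. The first is separated from $p$ by $L$ but not $L'$, and the second by $L'$ but not $L$, so $p$ is in the middle region. But then the labels of $L$ and $L'$ differ.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $s\ge1$, and let $B$ be a ball touched by at most $m$ wires. Suppose $B$ contains balls $B(p_i,r_i)$ with $r_i\ge1$, $w(p_i,r_i)\ge m/s$, and $d(p_i,p_j)>20\max(r_i,r_j)$ for $i\ne j$. Then there are $O(s^5)$ of these balls.
\end{lemma}

\begin{proof}
If $\lceil2s\rceil\le3s$ of them had radius less than $r=m/(144s^2)$, then by Lemma~\ref{lem:two} they would be touched by more than $2m-\frac92s^2\cdot32r=m$ wires, which is impossible.

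For the $N$ balls of radius at least $r$ we use Dudley's packing argument~\cite{Dud}. Every two of their centers are separated by at least a $1/(8s^2)$ fraction of the wires touching $B$. A random sample of $t=\lceil16s^2\ln N\rceil$ of these wires, drawn with replacement, fails to separate a given pair with probability at most $N^{-2}$. So some sample separates all pairs. Its arrangement has at most $(t+1)^2$ faces, and $N\le(t+1)^2$ implies $N=O(s^5)$.
\end{proof}

\section{Balanced Levels}\label{sec:balance}

A \emph{height function} is a real function $h$ on the faces such that $h-\lambda$ is $\frac1{100}$-Lipschitz. It is \emph{balanced} if every unit interval contains the heights of only $O(\ell)$ faces, where the implied constant does not depend on the arrangement. The goal of this section is to construct a balanced height function.

\subsection{Covers}

Let $\rho$ be a $1$-Lipschitz function from the faces to $[1,\ell]$, and let $A\ge1$. An \emph{$A$-cover} for $\rho$ is a finite family $\Phi$ of nonnegative functions on the faces, with the following properties. Here $S_\varphi$ denotes the support of $\varphi$.
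\begin{enumerate}[(i)]
\item Each $\varphi\in\Phi$ is $A$-Lipschitz and satisfies $\varphi\le\rho$. The diameter of $S_\varphi$ is at most $\rho(v)/100$ for every $v\in S_\varphi$.
\item The family is colored with at most $A$ colors, and functions of the same color have disjoint supports.
\item Every face $v$ has $\varphi(v)\ge\rho(v)/A$ for some $\varphi\in\Phi$.
\end{enumerate}
These are Whitney-type covers, like those used for Lipschitz extension~\cite{LS}. We build them from a decomposition that resembles the one of Klein, Plotkin, and Rao~\cite{KPR} but can be read directly from the wiring diagram.

A \emph{scale} is a power of two $r$ with $1\le r\le\ell$. For each scale, select the residue class of levels modulo $r$ that has the fewest faces; it has $O(n/r)$ of them. Every face is at distance less than $r$ from a selected level, along a vertical line. Cut each selected level into \emph{runs} from left to right, starting a new run upon reaching a face at distance at least $6r$ from the first face of the current run. By Lemma~\ref{lem:order}, each run has diameter less than $6r$, and nonconsecutive runs of a level are at distance at least $6r$. Color a run by the parity of its position in its level, together with the position of that level among the selected ones modulo six. This uses twelve colors, and runs of the same color are at distance at least $6r$.

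A \emph{bump} for a run $I$ of scale $r$ is a function with values in $[0,2r]$ that vanishes where $d(v,I)\ge3r$ and is at least $r/4$ where $d(v,I)\le3r/2$. One example is the $1$-Lipschitz \emph{tent}
\[
\theta_I(v)=\max(0,\,2r-d(v,I)).
\]

\begin{lemma}\label{lem:cover}
Let $C$ be a constant. Suppose that each face $v$ either is unassigned and has $\rho(v)\le C$, or is assigned to a run $I$ of some scale $r$ with
\[
d(v,I)\le3r/2\qquad\text{and}\qquad2000r\le\rho(v)\le Cr.
\]
Take one $C$-Lipschitz bump for each run that is used, and the indicator function of each unassigned face. These functions form an $A$-cover for $\rho$, where $A$ depends only on $C$. For $C=4000$ such an assignment always exists.
\end{lemma}

\begin{proof}
The support of a bump of scale $r$ has diameter less than $12r$ and contains a face assigned to its run. So $1200r\le\rho\le(C+12)r$ on the support. This gives~(i), and shows that bumps with intersecting supports have scales within a constant factor of each other. For~(ii), color a bump by the color of its run and by $\log_2r$ modulo a large enough constant, and give the indicator functions one more color. Property~(iii) is immediate. To find an assignment, take for each face with $\rho(v)>4000$ a nearest run of the largest scale $r\le\rho(v)/2000$.
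\end{proof}

\subsection{A Random Height Function}

For $k\ge1$, put $W_k=\ell/2^k$ and let $\sigma_k(v)$ be the least integer $r\ge1$ with $w(v,r)>W_k$. The function $\sigma_k$ is $1$-Lipschitz, is at most $\ell$, and does not increase with $k$.

Choose a set $P_k$ of \emph{centers} by considering the faces $p$ in nondecreasing order of $\sigma_k$, and keeping $p$ if it is at distance more than $20\sigma_k(p)$ from all centers kept before. Each face $v$ can then be given a center $p\in P_k$ such that
\begin{equation}\label{eq:center}
\sigma_k(p)\le\sigma_k(v),\qquad d(p,v)\le20\sigma_k(v).
\end{equation}
In particular, $\sigma_k(v)\le\sigma_k(p)+d(p,v)\le21\sigma_k(v)$.

\begin{lemma}\label{lem:centers}
The centers have the following properties.
\begin{enumerate}[(a)]
\item $|P_k|=O(2^{5k})$.
\item If $1\le r<\sigma_k(z)$, then $w(z,r)\le W_k$, and $B(z,r)$ contains $B(p,\sigma_{k+1}(p))$ for only $O(1)$ centers $p\in P_{k+1}$.
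\item Let $h$ be a height function, $t$ a real number, $p\in P_k$, and $r\ge1$. The sum of $1/\sigma_k(v)$, over the faces $v\in B(p,r)$ that have center $p$ and satisfy $|h(v)-t|\le\sigma_k(v)/100$, is $O(w(p,r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition of $\sigma_k$ and Lemma~\ref{lem:packing}, with $(m,s)=(\ell,2^k)$ and $(W_k,2)$ respectively.

For (c), put $s=\sigma_k(p)$ and $\tau=s+|t-h(p)|$, and write $d$ for $d(p,v)$. Each term is at most $21/(s+d)$. For each face in the sum,
\[
|t-h(p)|\le|t-h(v)|+|h(v)-h(p)|\le(s+d)/100+1.01d,
\]
so $\tau\le2(s+d)$ and each term is $O(1/\tau)$. By Lemma~\ref{lem:volume} with radius $\min(4\tau,r)$, the faces with $d\le4\tau$ contribute $O(w(p,r))$. The other faces satisfy
\[
|\lambda(v)-\lambda(p)|\le|h(v)-h(p)|+d/100\le\tau+d/50\le d/2,
\]
so Lemma~\ref{lem:cone} bounds their contribution.
\end{proof}

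We perturb the levels in $K=k_0+400$ stages, where $k_0=\lceil(\log_2\ell)/100\rceil$. Thus $2^K=O(\ell^{0.01})$. Define $m_k=\ell$ for $k\le k_0$, and $m_{k+1}=\max(1,2^{-k/4}m_k)$ for $k\ge k_0$. Then $m_K=1$, and $m_{k+1}\ge2^{-k/4}m_k$ for all $k$. The radius of stage $k$ is the $1$-Lipschitz function
\[
\rho_k(v)=\min(\sigma_k(v),m_k),
\]
so that $\sigma_1=\rho_1\ge\rho_2\ge\dots\ge\rho_K=1$.

Fix a constant $A$ and an $A$-cover $\Phi_k$ for each $\rho_k$. Let $\epsilon_k=\epsilon2^{-k/4}$, where the constant $\epsilon>0$ satisfies $2A^2\sum_{k\ge1}\epsilon_k\le1/100$. Let the variables $X_{k,\varphi}$, for $\varphi\in\Phi_k$, be independent, each with density $\max(0,1-|x|)$. Define
\begin{equation}\label{eq:f}
f_0=\lambda,\qquad f_k=f_{k-1}+\epsilon_k\sum_{\varphi\in\Phi_k}X_{k,\varphi}\,\varphi,\qquad f=f_K.
\end{equation}
For any two faces, at most $2A$ members of $\Phi_k$ are nonzero at one or the other. So $f_k-f_{k-1}$ is $2A^2\epsilon_k$-Lipschitz, and every $f_k$ is a height function. Moreover,
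\begin{equation}\label{eq:tail}
|f(v)-f_{k-1}(v)|\le\sum_{j\ge k}A\epsilon_j\rho_j(v)\le\rho_k(v)/100.
\end{equation}

Put $a_k(v)=\epsilon_k\rho_k(v)/A$. By (iii), some variable of stage $k$ has coefficient at least $a_k(v)$ in $f(v)$. Consequently, conditional on any set of variables from stages before $k$, the value $f(v)$ has a density that is at most $1/a_k(v)$ and is $1/a_k(v)^2$-Lipschitz.

For $0\le k<K$, let $D_k(t)$ be the sum, over all faces $v$, of the density of $f(v)$ at $t$ conditional on the first $k$ stages. By~\eqref{eq:tail} and parts (a) and (c) of Lemma~\ref{lem:centers}, with $k=1$, $h=\lambda$, and $r=\ell$,
\begin{equation}\label{eq:base}
\sup_tD_0(t)=O(\ell).
\end{equation}
We will show that revealing the stages one at a time is unlikely to increase this supremum by more than a constant factor.

\subsection{Analysis of One Stage}

Fix $1\le k<K$ and any outcome of the earlier stages. Let $\delta_k=\delta2^{-12k}$, where $\delta\le1/100$ is a positive constant chosen in the next lemma. Call a face $v$ \emph{singular} if $\rho_{k+1}(v)<\delta_k\rho_k(v)$, and \emph{regular} otherwise. Singular faces have sharply peaked densities after stage $k$, but they are gathered around a few centers, and the stage is likely to move these centers to different heights.

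\begin{lemma}\label{lem:singular}
If $\delta$ is small enough, then with probability at least $1-2^{-k}/4$ the singular faces contribute $O(\ell2^{-3k/4})$ to $D_k(t)$ for every $t$.
\end{lemma}

\begin{proof}
A singular face $v$ has $\rho_{k+1}(v)=\sigma_{k+1}(v)$, because $\delta_km_k\le m_{k+1}$. Let $p\in P_{k+1}$ be its center; we consider only centers that arise in this way. By~\eqref{eq:center}, $d(p,v)\le20\delta_k\rho_k(v)$. Hence $\rho_k(v)\le2\rho_k(p)$, and
\[
1\le\sigma_{k+1}(p)\le\sigma_{k+1}(v)\le2\delta_k\rho_k(p),\qquad d(p,v)\le40\delta_k\rho_k(p).
\]
By~\eqref{eq:tail}, the contribution to $D_k$ of the singular faces with center $p$ vanishes outside the interval $J_p$ with midpoint $f_k(p)$ and radius $50\delta_k\rho_k(p)$. By Lemma~\ref{lem:centers}(c) for $P_{k+1}$, with $h=f_k$ and $r=\rho_k(p)/2$, this contribution is everywhere $O(W_k/\epsilon_{k+1})=O(\ell2^{-3k/4})$. It remains to bound the overlap of the intervals.

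Call centers $p,q$ with $\rho_k(p)\ge\rho_k(q)$ \emph{distant} if $d(p,q)>\rho_k(p)/100$. In this case the function provided by (iii) for $p$ vanishes at $q$. So $f_k(p)-f_k(q)$ has density at most $1/a_k(p)$, and $J_p$ meets $J_q$ with probability at most $200A\delta_k/\epsilon_k$. There are $O(2^{10k})$ pairs. For small enough $\delta$, with probability at least $1-2^{-k}/4$ all distant pairs therefore have disjoint intervals.

Suppose this happens. Among the centers whose intervals contain $t$, let $p$ maximize $\rho_k$. Each such center $q$ is within distance $\rho_k(p)/100$ of $p$, so $B(q,\sigma_{k+1}(q))\subseteq B(p,\rho_k(p)/2)$. By Lemma~\ref{lem:centers}(b) there are $O(1)$ of them.
\end{proof}

From now on $\delta$ is fixed, and implied constants may depend on it. For $\varphi\in\Phi_k$ choose a face $z_\varphi\in S_\varphi$ and let $r_\varphi=\rho_k(z_\varphi)$. On $S_\varphi$, the function $\rho_k$ lies between $r_\varphi/2$ and $2r_\varphi$. The contribution of the regular faces of $S_\varphi$ to $D_k$ is at most
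\[
b_\varphi=\sum_{v\in S_\varphi\text{ regular}}\frac1{a_{k+1}(v)}.
\]

\begin{lemma}\label{lem:sizes}
There is a constant $\gamma$ such that $b_\varphi\le\gamma\ell2^{-k/2}$ for all $\varphi\in\Phi_k$. For each $j\ge k$, only $2^{O(j)}$ members of $\Phi_k$ of any one color have $b_\varphi>\gamma\ell2^{-(j+1)/2}$.
\end{lemma}

\begin{proof}
Write $z=z_\varphi$ and $r=r_\varphi$. If $r<100$, then $S_\varphi$ is a single face and $b_\varphi=O(2^{k/4})$, which is small enough because $2^k=O(\ell^{0.01})$. Suppose that $r\ge100$. For the first claim we must show that the sum of $1/\rho_{k+1}(v)$ over the regular faces of $S_\varphi$ is $O(2^{k/4}W_k)$.

At most $W_k$ wires touch $B(z,r/2)$. By Lemma~\ref{lem:volume}, $|S_\varphi|\le3rW_k$, so the faces with $\rho_{k+1}(v)\ge2^{-k/4}r/100$ contribute $O(2^{k/4}W_k)$. Since $m_{k+1}\ge2^{-k/4}r$, each remaining regular face has
\[
\delta_kr/2\le\rho_{k+1}(v)=\sigma_{k+1}(v)<r/100.
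\]
Its center $p\in P_{k+1}$ has $d(p,v)\le r/5$ and $\sigma_{k+1}(p)<r/100$, and satisfies $B(p,r/5)\subseteq B(z,r/2)$. By Lemma~\ref{lem:centers}(b) there are $O(1)$ such centers. For a power of two $s\ge1$, the remaining faces with center $p$ and $s\le\sigma_{k+1}(v)<2s$ lie in $B(p,\min(40s,r/5))$. There are $O(sW_k)$ of them, and they contribute $O(W_k)$. Only $O(k)=O(2^{k/4})$ values of $s$ occur. This proves the first claim.

For the second claim, regularity gives $b_\varphi\le2^{O(k)}|S_\varphi|/r_\varphi$. So there is a number $s=2^{O(j)}$, with $s\ge1$, such that every function being counted has $|S_\varphi|\ge r_\varphi\ell/s$. If one of them has $r_\varphi<100$, then $\ell\le s$, and we are done because there are only $O(\ell^2)$ faces and the supports are disjoint. Otherwise, Lemma~\ref{lem:volume} gives $w(z_\varphi,r_\varphi/100)\ge\ell/s$ for each of them.

Say that two of these functions $\varphi,\psi$ \emph{conflict} if $d(z_\varphi,z_\psi)\le\max(r_\varphi,r_\psi)/5$. Then $4/5\le r_\psi/r_\varphi\le5/4$ and $S_\psi\subseteq B(z_\varphi,r_\varphi)$. This ball has at most $6r_\varphi\ell$ faces, so each function conflicts with $O(s)$ others. We may therefore choose an $\Omega(1/s)$ fraction of the functions with no conflicts among them. Lemma~\ref{lem:packing} applies to their balls $B(z_\varphi,r_\varphi/100)$ with $m=\ell$, and shows that there are $O(s^6)$ functions in all.
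\end{proof}

\begin{lemma}\label{lem:regular}
With probability at least $1-2^{-k}/4$, the regular faces contribute at most $(1+O(2^{-k/8}))D_{k-1}(t)+O(\ell2^{-k/8})$ to $D_k(t)$ for every $t$.
\end{lemma}

\begin{proof}
We use the following Chernoff bound. If $Z$ is a sum of independent variables with values in $[0,b]$, then for $0<\eta\le1$ and $y>0$,
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge(1+\eta)\mathrm{E}Z+y]\le e^{-\eta y/b}.
\end{equation}
It follows from Markov's inequality, since $\mathrm{E}e^{\eta Z/b}\le\exp((e^\eta-1)\mathrm{E}Z/b)$ and $e^\eta-1\le\eta(1+\eta)$.

Reveal the variables of stage $k$ one color at a time. Consider one color, and condition on everything revealed before it. For $\varphi$ of this color, let $Z_\varphi(t)$ be the sum of the conditional densities of $f(v)$ at $t$, over the regular faces of $S_\varphi$, after the color has been revealed. The supports are disjoint, so $Z_\varphi$ depends only on $X_{k,\varphi}$, and these random functions are independent. They take values in $[0,b_\varphi]$, and $\mathrm{E}Z_\varphi$ is the corresponding sum before the color is revealed. The densities of faces outside the supports do not change.

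By~\eqref{eq:tail}, $Z_\varphi$ always vanishes outside the fixed interval with midpoint $f_{k-1}(z_\varphi)$ and radius $r_\varphi$. Its Lipschitz constant is at most
\[
\sum_{v\in S_\varphi\text{ regular}}\frac1{a_{k+1}(v)^2}\le b_\varphi\cdot\frac{2A}{\epsilon_{k+1}\delta_kr_\varphi}\le\frac{2^{O(k)}\ell}{r_\varphi}.
\]

For $j\ge k$, group together the functions with $\gamma\ell2^{-(j+1)/2}<b_\varphi\le\gamma\ell2^{-j/2}$, and let $Z_j$ be the sum of $Z_\varphi$ over the group. By Lemma~\ref{lem:sizes}, every function with $b_\varphi>0$ is in a group, and group $j$ has $N_j\le2^{O(j)}$ members. In the fixed interval of each member, place $2^{O(j)}$ equally spaced test points, including the endpoints, so that $Z_\varphi$ varies by at most $\ell2^{-j}/N_j$ between consecutive points. Let $T_j$ be the set of all test points of the group. Then $|T_j|\le2^{O(j)}$, and moving $t$ to a nearest point of $T_j$ changes each of $Z_j(t)$ and $\mathrm{E}Z_j(t)$ by at most $\ell2^{-j}$.

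Apply~\eqref{eq:chernoff} at every point of $T_j$, with $\eta=2^{-j/8}$, $b=\gamma\ell2^{-j/2}$, and $y=M\gamma\ell2^{-j/8}$ for a constant $M$. Over all colors and groups, the probability of any failure is at most
\[
A\sum_{j\ge k}2^{O(j)}\exp(-M2^{j/4}).
\]
For a large enough $M$, independent of $k$, this is at most $2^{-k}/4$. In the absence of failures, $Z_j(t)\le(1+2^{-k/8})\mathrm{E}Z_j(t)+O(\ell2^{-j/8})$ for all $t$. Summing over $j\ge k$, we find that revealing one color multiplies the total density of the regular faces by at most $1+2^{-k/8}$ and adds $O(\ell2^{-k/8})$. This total is at most $D_{k-1}$ at the start of the stage, and there are at most $A$ colors.
\end{proof}

\begin{lemma}\label{lem:balanced}
With probability at least $1/2$, the height function $f$ is balanced.
\end{lemma}

\begin{proof}
With probability at least $1/2$, the conclusions of Lemmas~\ref{lem:singular} and~\ref{lem:regular} hold for all $k<K$. Then
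\[
\ell+\sup D_k\le\bigl(1+O(2^{-k/8})\bigr)(\ell+\sup D_{k-1}).
\]
The product of these factors is bounded, so $\sup D_{K-1}=O(\ell)$ by~\eqref{eq:base}. If $f(v)\in[t,t+1]$, then by~\eqref{eq:tail} and $\rho_K=1$, the density that $v$ contributes to $D_{K-1}$ is supported in $[t-1,t+2]$. Hence the number of such faces is at most $\int_{t-1}^{t+2}D_{K-1}=O(\ell)$.
\end{proof}

\section{Small Grids}

In Eppstein's layout no edge skips a row, so the vertices of each row can be packed together independently of the other rows. We retain this property for every third row, and interpolate in between.

\begin{lemma}\label{lem:draw}
Given a wiring diagram and a balanced height function $h$, we can construct in $O(n)$ time a planar straight-line drawing of the arrangement graph in a grid with $O(\ell)$ columns and at most $3\ell+O(1)$ rows.
\end{lemma}

\begin{proof}
For a vertex $v$, let $x_v$ be its $x$-coordinate in the diagram, and let $\lambda(v)$ and $h(v)$ be the level and height of the face immediately to its right. An edge $ab$ on track $j$ lies between faces of levels $j-1$ and $j$, and each of its endpoints has one of these two levels. The faces around a vertex are within distance two of each other, so the faces representing $a$ and $b$ are within distance four, and $|h(a)-h(b)|\le1.04$.

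Suppose $x_v$ is strictly between $x_a$ and $x_b$. The crossing $v$ does not involve track $j$, which leaves two cases. If $\lambda(v)\le j-2$, we say that $ab$ \emph{passes above} $v$, and write $v\prec a$ and $v\prec b$. If $\lambda(v)\ge j+1$, we say that $ab$ \emph{passes below} $v$, and write $a\prec v$ and $b\prec v$. In either case let $\Delta=|\lambda(a)-\lambda(v)|\ge1$. Walking vertically from $v$ to the edge shows that the faces representing $v$ and $a$ are within distance $\Delta+2\le3\Delta$. The same holds for $b$. Therefore
\begin{equation}\label{eq:gap}
u\prec v\quad\Longrightarrow\quad h(v)-h(u)\ge0.97\,(\lambda(v)-\lambda(u))\ge0.97.
\end{equation}

\emph{Rows.} Call a row a \emph{rail} if its $y$-coordinate is a multiple of three, and call the closed strip between two consecutive rails a \emph{slab}. Initially set $y(v)=3\lfloor h(v)/1.2\rfloor$. Then:
\begin{enumerate}[(a)]
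\item if $u\prec v$ then $y(u)\le y(v)$, with equality only on a rail;
\item the two endpoints of every edge lie in a common slab.
\end{enumerate}
Consider each vertex $v$ once. If some edge passing above $v$ currently has both endpoints on the same rail as $v$, lower $v$ by one row. Otherwise, if some edge passing below $v$ does so, raise $v$ by one row. By~\eqref{eq:gap}, only the edges on the two tracks next to those of $v$ can qualify, so this takes linear time.

We check that lowering $v$ from the rail $y=3i$, because of an edge $ab$, preserves (a) and (b); raising is symmetric. If $u\prec v$, then $h(u)\le h(a)-1.94$. So $u$ started on a lower rail, and $y(u)\le3i-2$. This preserves (a). Now let $vz$ be any edge at $v$. It lies on a lower track than $ab$. Either $z\in\{a,b\}$, or $ab$ passes above $z$, or $vz$ passes below $a$ or $b$. In all cases $y(z)\le3i$ by (a). Also $y(z)\ge3i-3$ by (b), so (b) is preserved.

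Vertices only ever move off the rails. At the end, therefore, whenever $ab$ passes above $v$, both $y(a)$ and $y(b)$ are at least $y(v)$ and one of them is greater. The symmetric statement holds when $ab$ passes below $v$.

\emph{Columns.} Let $N_i(x)$ be the number of vertices $u$ with $|y(u)-3i|\le3$ and $x_u\le x$. These vertices started on three consecutive rails, so $N_i(x)=O(\ell)$ because $h$ is balanced. Place a vertex $v$ with $y(v)=3i+j$, $0\le j\le3$, in column
\[
(3-j)N_i(x_v)+jN_{i+1}(x_v).
\]
For a vertex on a rail the two possible choices of $i$ agree. The drawing has $O(\ell)$ columns. Its number of rows is as claimed, since the heights lie in an interval of length $1.01\ell$.

\emph{Planarity.} Consider the slab $3i\le y\le3i+3$. Each vertex $v$ in it lies on the segment $s_v$ from $(3N_i(x_v),3i)$ to $(3N_{i+1}(x_v),3i+3)$. Every such vertex is counted by both $N_i$ and $N_{i+1}$, so these segments are disjoint and are ordered from left to right by $x_v$. In particular, distinct vertices are drawn at distinct points. An edge $ab$ in the slab, with $x_a<x_b$, meets $s_v$ exactly when $x_a\le x_v\le x_b$, and then in a single point. If $ab$ passes above $v$, this point is interior to the edge, and so is strictly higher than $v$. If $ab$ passes below $v$, it is strictly lower. Thus no edge runs through a vertex.

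Take two edges in the slab. If their $x$-ranges in the wiring diagram have at most one point in common, a segment $s_v$ separates them except at a possible shared endpoint. Otherwise their ranges intersect in an interval $[x_u,x_v]$, where $u$ and $v$ are among their endpoints. The drawn edges can then meet only in the trapezoid between $s_u$ and $s_v$, which both traverse from side to side. On each of these two sides, the edge from the higher track is strictly higher unless the edges share an endpoint there. They cannot share both endpoints, so they neither cross nor overlap.

Finally, two edges that lie in no common slab could meet only on a rail. Neither of them lies along that rail, so the meeting point would be an endpoint of both.
\end{proof}

\begin{theorem}\label{thm:grid}
Every simple pseudoline arrangement graph with $n$ vertices has a planar straight-line drawing in a grid of size $O(\sqrt n)\times O(\sqrt n)$.
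\end{theorem}

\begin{proof}
Lemma~\ref{lem:cover}, with tents as the bumps, provides the covers $\Phi_k$ for an absolute constant $A$. By Lemma~\ref{lem:balanced} a balanced height function exists. Apply Lemma~\ref{lem:draw}, and recall that $\ell=O(\sqrt n)$.
\end{proof}

A standard argument shows that neither dimension can be reduced, even at the expense of the other.

\begin{theorem}\label{thm:lower}
Every planar straight-line grid drawing of the graph of a simple arrangement of $\ell$ pseudolines has $\Omega(\ell)$ rows and $\Omega(\ell)$ columns.
\end{theorem}

\begin{proof}
A graph with a planar straight-line drawing in a grid of $m$ rows has pathwidth at most $m$~\cite{FLW}, and the same holds for columns. The pseudolines form $\ell$ pairwise intersecting paths in the graph. In a path decomposition, the bags meeting one of these paths form an interval, so by the Helly property some bag meets all $\ell$ paths. Each vertex is on only two of them, so this bag has at least $\ell/2$ vertices.
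\end{proof}

\section{Universal Point Sets}

A point set is \emph{universal} for a family of graphs if each of them has a planar straight-line drawing with its vertices in the set. For all $n$-vertex planar graphs, Gordon~\cite{Gor} recently constructed universal sets of size $n\exp(O(\sqrt{\log n}))$. Linear size is known to suffice for outerplanar graphs~\cite{GMPP}, and for bipartite and subcubic planar graphs~\cite{FSSS}. Large arrangement graphs belong to none of these three classes. For them, Eppstein~\cite{Epp} found a universal set of $O(n\log n)$ points inside a grid of area $O(n^{7/6})$. The grid of Theorem~\ref{thm:grid} depends only on $n$, so both bounds can be made linear.

\begin{corollary}
The $n$-vertex simple pseudoline arrangement graphs have a universal point set that is a square grid of $O(n)$ points.
\end{corollary}

\section{Linear-Time Algorithm}

To compute $f$ in linear time, we cannot afford to visit every face in every stage. We will evaluate the large bumps at only a few faces and interpolate between them. The small bumps will be needed only near the centers or in the last $400$ stages. We assume that arithmetic on real numbers, rounding down, and generating a uniform random number each take constant time. (Each $X_{k,\varphi}$ is a difference of two uniform variables.)

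\begin{theorem}\label{thm:time}
Given a simple pseudoline arrangement graph with $n$ vertices, a Las Vegas algorithm finds a planar straight-line drawing of it in an $O(\sqrt n)\times O(\sqrt n)$ grid in $O(n)$ expected time.
\end{theorem}

\begin{proof}
We may assume that $\ell$ exceeds any given constant. It suffices to choose covers and evaluate~\eqref{eq:f} in $O(n)$ time. We can then test whether $f$ meets the bound of Lemma~\ref{lem:balanced} by counting the faces with each value of $\lfloor f\rfloor$, repeat if it does not, and apply Lemma~\ref{lem:draw}. The expected number of trials is at most two.

As we scan a level from left to right, the set of wires below the current face changes by one exchange per step. So we can maintain the distance to a fixed face in constant time per step. In this way we find the runs of scale $r$ in $O(n/r+\ell)$ time, and those of all scales in $O(n)$ time. All tents of any one scale can be evaluated by breadth-first search in $O(n)$ time, since each face is in at most twelve supports.

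\emph{Anchors.} Choose a scale $R=\Theta(\ell^{0.9})$ and evaluate its tents $\theta_1,\theta_2,\dots$. Every run of this scale, other than the last of its level, has at least $3R$ faces, so there are $O(n/R^2)=O(\ell^{0.2})$ runs. Choose an \emph{anchor} $z_j$ in the $j$th run. The support of $\theta_j$ lies in $B(z_j,8R)$. Let each face be \emph{owned} by the anchor of one tent that is positive there. By scanning the selected levels once per anchor, find the distances from every anchor to all anchors and to all runs of scale at least $R$. This takes $O(\ell^{0.2}\cdot n/R)=O(\ell^{1.3})$ time.

\emph{Bumps.} For runs of scale less than $100R$ we use tents. For a run $I$ of scale $r\ge100R$ we use
\[
\varphi_I(v)=\sum_j\pi_j(v)\,\theta_I(z_j),\qquad\text{where }\pi_j=\theta_j\Big/\sum_i\theta_i.
\]
This is an average of values of $\theta_I$ within distance $8R$ of $v$, so it is a bump for $I$. We have $\sum_i\theta_i\ge R$, so $\sum_j|\pi_j(u)-\pi_j(v)|=O(1/R)$ for adjacent faces $u,v$. Hence
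\[
|\varphi_I(u)-\varphi_I(v)|=\Bigl|\sum_j(\pi_j(u)-\pi_j(v))(\theta_I(z_j)-\theta_I(v))\Bigr|=O(1),
\]
and $\varphi_I$ is $O(1)$-Lipschitz.

\emph{Assignments.} In $O(n)$ time, list the distinct wires touching the support of each $\theta_j$. For an anchor $z$, let $e_k(z)$ be the least $s$ such that the lists of the anchors in $B(z,s)$ together contain more than $W_k$ wires. Merging lists in order of distance from each anchor gives all these values in $O(\ell^{1.4})$ time. The union of the supports in question contains $B(z,s-8R)$ and lies in $B(z,s+8R)$. So $|e_k(z)-\sigma_k(v)|\le16R$ for every face $v$ owned by $z$.

To assign a face as in Lemma~\ref{lem:cover}, for a suitable absolute constant $C$, we need to know $\rho_k$ there only within a constant factor. Put $T=10^6R$. In stage $k$ we treat the faces owned by $z$ in one of three ways.
\begin{enumerate}
\item Suppose $e_k(z)>T$ and $m_k>T$. Let $r$ be the largest scale that is at most $\min(e_k(z),m_k)/4000$; then $r\ge100R$. Assign all these faces at once to a run of scale $r$ nearest to $z$. They are within distance $r+8R\le3r/2$ of it.

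\item Suppose $e_k(z)>T\ge m_k$. Then $m_k/2\le\rho_k(v)\le m_k$ for these faces. All faces of this type can use nearest runs of one common scale, or remain unassigned if $m_k<4000$. This takes $O(n)$ time per stage, and happens only in the last $400$ stages.

\item Suppose $e_k(z)\le T$. Then these faces have $\sigma_k(v)\le2T$, so they are within distance $40T$ of $P_k$. By Lemmas~\ref{lem:volume} and~\ref{lem:centers}(a), an $O(R)$-neighborhood of $P_k$ has $O(2^{5K}R\ell)=O(\ell^{1.95})$ faces, and by planarity it has $O(\ell^{1.95})$ dual edges. For each scale $r\le4T$, search outward from all faces of this type to find the runs within distance $r$ of them. Evaluate the tents of these runs, and count the wires touching each support. These searches stay in such a neighborhood, and take $O(\ell^{1.95})$ time per scale.

For a run nearest to $v$, the support of its tent contains $B(v,r)$ and lies in $B(v,10r)$. So the first scale at which its count exceeds $W_k$ lies between $\sigma_k(v)/10$ and $2\sigma_k(v)$. This determines $\rho_k(v)$ within a constant factor. We assign $v$ to a nearest run of an appropriate smaller scale, or leave it unassigned if the estimate is below a constant. The total time over all stages and scales is $O(\ell^{1.95}\log^2\ell)$.
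\end{enumerate}

\emph{Evaluation.} Tents and indicator functions are used only in the last two cases, and we add their terms to $f$ directly within the same time bounds. The other terms of~\eqref{eq:f}, from all stages together, have the form
\[
\sum_Ic_I\varphi_I(v)=\sum_j\pi_j(v)\sum_Ic_I\theta_I(z_j),
\]
where $I$ ranges over the $O(\ell^{0.2})$ runs of scale at least $100R$. We compute the inner sum once for each anchor. The outer sum then has at most twelve nonzero terms for each face.
\end{proof}

\section{Conclusions}

We have shown that the grid area needed for an $n$-vertex simple pseudoline arrangement graph is $\Theta(n)$, whatever the answer to the $k$-set problem may be, and that the same bound holds for universal point sets. Sorting the vertices by a balanced height function also shows that these graphs have bandwidth $O(\sqrt n)$, since adjacent vertices differ in height by at most $1.04$.

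Eppstein's algorithm keeps two advantages. It is deterministic, and we do not know whether linear area can be achieved in deterministic linear time. It also has small constants, whereas the constant in our bound on the number of columns is far too large to help a player of Planarity. It would be interesting to find the smallest $c$ for which a grid of size $c\ell\times c\ell$ always suffices.

\begin{thebibliography}{99}

\bibitem{AG} N.~Alon and E.~Gy\H{o}ri. The number of small semispaces of a finite set of points in the plane. \emph{J. Combin. Theory Ser. A} 41:154--157, 1986.

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}. Cambridge University Press, 2nd edition, 1999.

\bibitem{BEW} P.~Bose, H.~Everett, and S.~Wismath. Properties of arrangement graphs. \emph{Int. J. Comput. Geom. Appl.} 13:447--462, 2003.

\bibitem{Can} R.~J. Canham. A theorem on arrangements of lines in the plane. \emph{Israel J. Math.} 7:393--397, 1969.

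\bibitem{Dey} T.~K. Dey. Improved bounds for planar $k$-sets and related problems. \emph{Discrete Comput. Geom.} 19:373--382, 1998.

\bibitem{DLT} D.~Dolev, F.~T. Leighton, and H.~Trickey. Planar embedding of planar graphs. \emph{Advances in Computing Research} 2:147--161, 1984.

\bibitem{Dud} R.~M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.} 6:899--929, 1978.

\bibitem{Epp} D.~Eppstein. Drawing arrangement graphs in small grids, or how to play Planarity. \emph{J. Graph Algorithms Appl.} 18(2):211--231, 2014. arXiv:1308.0066.

\bibitem{Fei} U.~Feige. Approximating the bandwidth via volume respecting embeddings. \emph{J. Comput. System Sci.} 60:510--539, 2000.

\bibitem{FLW} S.~Felsner, G.~Liotta, and S.~Wismath. Straight-line drawings on restricted integer grids in two and three dimensions. \emph{J. Graph Algorithms Appl.} 7(4):363--398, 2003.

\bibitem{FSSS} S.~Felsner, H.~Schrezenmaier, F.~Schr\"oder, and R.~Steiner. Linear size universal point sets for classes of planar graphs. \emph{Proc. 39th Symp. Computational Geometry}, 2023. arXiv:2303.00109.

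\bibitem{FPP} H.~de Fraysseix, J.~Pach, and R.~Pollack. How to draw a planar graph on a grid. \emph{Combinatorica} 10:41--51, 1990.

\bibitem{Gor} T.~Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.

\bibitem{GMPP} P.~Gritzmann, B.~Mohar, J.~Pach, and R.~Pollack. Embedding a planar triangulation with vertices at specified points. \emph{Amer. Math. Monthly} 98:165--166, 1991.

\bibitem{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{Proc. 25th ACM Symp. Theory of Computing}, 682--690, 1993.

\bibitem{LS} U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.} 2005(58):3625--3655.

\bibitem{OAI} OpenAI. A power saving for planar halving lines. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem{Rao} S.~Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. \emph{Proc. 15th Symp. Computational Geometry}, 300--306, 1999.

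\bibitem{Sch} W.~Schnyder. Embedding planar graphs on the grid. \emph{Proc. 1st ACM--SIAM Symp. Discrete Algorithms}, 138--148, 1990.

\bibitem{TT} H.~Tamaki and T.~Tokuyama. A characterization of planar graphs by pseudo-line arrangements. \emph{Algorithmica} 35:269--285, 2003.

\bibitem{Toth} G.~T\'oth. Point sets with many $k$-sets. \emph{Discrete Comput. Geom.} 26:187--194, 2001.

\end{thebibliography}

\end{document}
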